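\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\link}{link}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Cohen--Macaulay matching powers]{The Cohen--Macaulay property of matching powers of edge ideals via Alexander dual complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the graphs for which all matching powers of the edge ideal are Cohen--Macaulay, which solves a problem of Ficarra and Moradi. They are the complete graphs, the complements of paths and cycles, and the Cohen--Macaulay forests. More generally, for each $k_0$ we classify the graphs whose matching powers are Cohen--Macaulay from the $k_0$-th on. The $7$-cycle appears as the only sporadic case. We also show, for every graph, that the normalized depth function vanishes from the domination number on and does not increase at its first step.
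\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, let $G$ be a finite simple graph without isolated vertices on the vertex set $V=\{1,\ldots,n\}$, and let $S=K[x_1,\ldots,x_n]$. For $1\le k\le \nu(G)$, where $\nu(G)$ is the matching number, the \textit{$k$-th matching power} (or \textit{squarefree power}) of the edge ideal $I(G)$ is
$$I(G)^{[k]}=\Big(\prod_{i\in U}x_i \,:\, U\subset V \mbox{ is matchable and } |U|=2k\Big).$$
Here $U$ is \textit{matchable} if the subgraph induced on $U$ has a perfect matching. The \textit{normalized depth function} of $G$ is
$$g_G(k)=\depth S/I(G)^{[k]}-(2k-1).$$

These ideals were studied by Erey, Herzog, Hibi and Saeedi Madani \cite{EHHS1,EHHS2}. Das, Roy and Saha \cite{DRS} found that all matching powers of a Cohen--Macaulay forest are Cohen--Macaulay. Ficarra and Moradi \cite{FM} posed the problem of classifying all graphs with this property. They solved it for chordal, very well-covered and Cameron--Walker graphs, and they decided when the last power $I(G)^{[\nu(G)]}$ is Cohen--Macaulay. Individual powers have since been examined for very well-covered graphs \cite{GS} and for joins and cones \cite{WS}. To our knowledge the problem has remained open for arbitrary graphs, and we solve it here.

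Our method has points in common with the work of Kataoka, Muta and Terai \cite{KMT} on v-numbers. They locate syzygies of a Stanley--Reisner ideal by examining how the facets of the Alexander dual complex meet. They also show that the v-number equals the dimension exactly when the complex is pure and each face of codimension one lies in at least two facets. We study the complex whose facets are the complements of the matchable $2k$-sets. Its top homology detects the equality $g_G(k)=0$, and this homology can only grow when edges are added to $G$.

Section 2 fixes notation. In Section 3 we use the dual complex to treat all powers from the domination number $\gamma(G)$ on.

\begin{thm}[\mbox{\rm see Theorem \ref{domination} and Corollary \ref{veronese}}]
Let $\gamma(G)\le k\le\nu(G)$. Then $g_G(k)=0$. Moreover, $I(G)^{[k]}$ is Cohen--Macaulay if and only if every $2k$-subset of $V$ is matchable.
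\end{thm}

\noindent The case $k=\nu(G)$ is known from \cite{EF,FM}, and other sufficient conditions for $g_G(k)=0$ are given in \cite{EHHS2}.

In Section 4 we show that two consecutive powers already determine the graph.

\begin{thm}[\mbox{\rm see Theorem \ref{two powers}}]
Suppose that $\gamma=\gamma(G)\ge3$. Then $I(G)^{[\gamma-1]}$ and $I(G)^{[\gamma]}$ are both Cohen--Macaulay if and only if $G$ is a Cohen--Macaulay forest or the $7$-cycle.
\end{thm}

In Section 5 we determine, for each $k_0$, when $I(G)^{[k]}$ is Cohen--Macaulay for all $k\ge k_0$ (Theorem \ref{tails}). The case $k_0=1$ answers the problem of Ficarra and Moradi.

\begin{thm}[\mbox{\rm see Corollary \ref{all powers}}]
All matching powers of $I(G)$ are Cohen--Macaulay if and only if $G$ is a complete graph, the complement of a path or a cycle on at least four vertices, or a Cohen--Macaulay forest.
\end{thm}

The last section concerns the conjecture in \cite{EHHS2} that normalized depth functions are non-increasing. It fails for general squarefree monomial ideals \cite{SF}. For edge ideals it is known for special classes, such as forests \cite{CFL}. We prove its first step for all graphs.

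\begin{thm}[\mbox{\rm see Theorem \ref{first step}}]
If $\nu(G)\ge2$, then $g_G(2)\le g_G(1)$.
\end{thm}

\noindent Hence the conjecture holds whenever $\gamma(G)\le3$. We do not settle it for graphs with larger domination number.

\section{Preliminaries}

This section collects the notation and the known results that are used later. We refer to \cite{BH} for background.

\subsection{Simplicial complexes}
A \textit{simplicial complex} $\Delta$ on $V$ is a nonempty family of subsets of $V$ closed under taking subsets. We do not require every element of $V$ to be a vertex. We write $I_\Delta$ for the Stanley--Reisner ideal and $K[\Delta]=S/I_\Delta$. Homology is taken over $K$, and $\widetilde H_{-1}(\{\emptyset\})=K$. The link of a non-face is the void complex, whose chain complex is zero. Hochster's formula \cite[Theorem 5.3.8]{BH} gives
\begin{equation}\label{hochster}
\depth K[\Delta]=\min\{|F|+i+1 \,:\, F\in\Delta,\ \widetilde H_i(\link_\Delta F)\ne0\}.
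\end{equation}
For $\Delta\neq 2^V$, the \textit{Alexander dual complex} is $\Delta^*=\{F\subset V: V\setminus F\notin\Delta\}$. The dual form of Hochster's formula for Betti numbers \cite[Proposition 1]{ER} gives
\begin{equation}\label{dual hochster}
\pd K[\Delta]=\max\{i+2 \,:\, \widetilde H_i(\link_{\Delta^*}F)\ne0 \mbox{ for some } F\in\Delta^*\}.
\end{equation}

\subsection{Graphs and domination}
For $F\subset V$, let $N(F)$ be the set of vertices having a neighbor in $F$, and put $N[F]=F\cup N(F)$. We write $G-N[F]$ for the subgraph induced on $V\setminus N[F]$. The set $F$ is \textit{dominating} if $N[F]=V$, and $\gamma(G)$ is the least size of a dominating set. The largest size of an independent set is $\alpha(G)$. A maximal independent set is dominating, so $\gamma(G)\le\alpha(G)$.

For a graph without isolated vertices one has
\begin{equation}\label{ore}
\gamma(G)\le\nu(G)\le n/2 .
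\end{equation}
Indeed, each edge of a maximum matching has an endpoint adjacent to all unmatched neighbors of that edge, and these endpoints form a dominating set.

The \textit{whisker graph} of a graph $T$ is obtained by attaching a new leaf to each vertex of $T$. If $T$ is a forest, we call it a \textit{whiskered forest}. By \cite{V}, the Cohen--Macaulay forests without isolated vertices are exactly the whiskered forests.

\begin{thm}\cite{PX,FJKR}\label{half}
Let $H$ be a graph without isolated vertices such that $\gamma(H)=|V(H)|/2$. Then each connected component of $H$ is a $4$-cycle or a whisker graph.
\end{thm}

\subsection{Matching powers}
For $U\subset V$, let $\nu(U)$ be the matching number of the subgraph induced on $U$. For $1\le k\le\nu(G)$, the ideal $I(G)^{[k]}$ is the Stanley--Reisner ideal of
$$\Delta_k=\Delta_k(G)=\{U\subset V \,:\, \nu(U)<k\}.$$
Thus $\Delta_1$ is the independence complex. We call $I(G)^{[k]}$ Cohen--Macaulay if $S/I(G)^{[k]}$ is.

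\begin{thm}\cite{DRS}\label{forest}
All matching powers of the edge ideal of a whiskered forest are Cohen--Macaulay.
\end{thm}

\section{The matching powers of minimal depth via the Alexander dual}

In this section we find a range of $k$ in which the depth is as small as possible. The facets of $\Delta_k^*$ are the complements of the matchable $2k$-sets, so $\Delta_k^*$ is pure of dimension $n-2k-1$. We denote its space of top-dimensional cycles by
$$Z_k(G)=\widetilde H_{n-2k-1}(\Delta_k^*).$$

\begin{lemma}\label{criterion}
For $1\le k\le\nu(G)$ we have $g_G(k)\ge0$. Equality holds if and only if $Z_k(G)\ne0$.
\end{lemma}

\begin{proof}
The link of a face $F$ of $\Delta_k^*$ has dimension $n-2k-1-|F|$. By \eqref{dual hochster}, we have $\pd K[\Delta_k]\le n-2k+1$, with equality exactly when $Z_k(G)\ne0$. Now apply the Auslander--Buchsbaum formula.
\end{proof}

The inequality in Lemma \ref{criterion} is due to \cite{EHHS2}. The next lemma provides our tools for deciding whether $Z_k(G)$ vanishes.

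\begin{lemma}\label{tools}
The following statements hold.
\begin{enumerate}
\item Let $H_1,\ldots,H_r$ be subgraphs of $G$ whose vertex sets partition $V$, and let $1\le k_i\le\nu(H_i)$. If $Z_{k_i}(H_i)\ne0$ for all $i$, then $Z_{k_1+\cdots+k_r}(G)\ne0$.
\item If $G$ has more than $\binom{n-1}{2k}$ matchable $2k$-sets, then $Z_k(G)\ne0$.
\item If $Z_k(G)\ne0$, then some nonempty set of facets of $\Delta_k^*$ generates a complex in which each face of codimension one lies in at least two facets.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $k=k_1+\cdots+k_r$. The join of the complexes $\Delta_{k_i}(H_i)^*$ is a subcomplex of $\Delta_k(G)^*$ of the same dimension. The join of nonzero top cycles is a nonzero top cycle.

(2) On the span of all $(n-2k)$-subsets of $V$, the simplicial boundary map has rank $\binom{n-1}{2k}$. So it is not injective on a subspace of larger dimension.

(3) Take the facets that occur in a nonzero cycle.
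\end{proof}

In the language of \cite[Section 7]{KMT}, the complex in (3) is $2$-pure, that is, its v-number equals the dimension of its Stanley--Reisner ring.

The following lemma is a known consequence of the matroidal structure of the last power \cite{EF}. We exhibit a cycle.

\begin{lemma}\label{last}
If $H$ is a graph without isolated vertices, then $Z_{\nu(H)}(H)\ne0$.
\end{lemma}

\begin{proof}
Put $k=\nu(H)$. The matchable $2k$-sets are the bases of a matroid on $V(H)$ \cite{EdF}. This matroid has no loops. Indeed, if a maximum matching misses a vertex $v$, then it covers a neighbor $w$ of $v$, and we may replace its edge at $w$ by $\{v,w\}$.

Choose a maximal chain of flats $\emptyset=L_0\subset L_1\subset\cdots\subset L_{2k}=V(H)$, and put $V_i=L_i\setminus L_{i-1}$. A set containing one element of each $V_i$ is a basis. Hence $\Delta_k(H)^*$ contains the join of the boundaries of the simplices on $V_1,\ldots,V_{2k}$. This join is a sphere of dimension $|V(H)|-2k-1$.
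\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{domination}
If $\gamma(G)\le k\le\nu(G)$, then $\depth S/I(G)^{[k]}=2k-1$.
\end{thm}

\begin{proof}
Let $D$ be a dominating set of size $\gamma(G)$, and let $H_0$ be the spanning subgraph formed by all edges that meet $D$. Then $H_0$ has no isolated vertices, and $\nu(H_0)\le|D|\le k$. Add the other edges of $G$ one at a time. Each step raises the matching number by at most one, so we meet a spanning subgraph $H$ without isolated vertices such that $\nu(H)=k$. By Lemma \ref{last} and Lemma \ref{tools}(1), we have $Z_k(G)\ne0$. Lemma \ref{criterion} finishes the proof.
\end{proof}

\begin{cor}\label{veronese}
Let $\gamma(G)\le k\le\nu(G)$. Then $I(G)^{[k]}$ is Cohen--Macaulay if and only if every $2k$-subset of $V$ is matchable.
\end{cor}

\begin{proof}
By Theorem \ref{domination}, the ideal is Cohen--Macaulay if and only if $\Delta_k$ has no face with $2k$ elements.
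\end{proof}

\section{The Cohen--Macaulay property of two consecutive matching powers}

Throughout this section we put $\gamma=\gamma(G)$ and assume $\gamma\ge2$. We study the following two conditions.
\begin{itemize}
\item[(M)] Every $2\gamma$-subset of $V$ is matchable.
\item[(Z)] $Z_{\gamma-1}(G)=0$.
\end{itemize}

\begin{lemma}\label{reduction}
Condition {\rm (M)} implies $\alpha(G)=\gamma$. The ideals $I(G)^{[\gamma-1]}$ and $I(G)^{[\gamma]}$ are both Cohen--Macaulay if and only if {\rm (M)} and {\rm (Z)} hold.
\end{lemma}

\begin{proof}
By \eqref{ore} we have $n\ge2\gamma$. An independent set of size $\gamma+1$ would lie in a $2\gamma$-set, and that set would not be matchable. This proves the first claim.

By Corollary \ref{veronese}, condition (M) says that $I(G)^{[\gamma]}$ is Cohen--Macaulay. Assume (M). Each $(2\gamma-1)$-set extends to a matchable $2\gamma$-set, so it is not a face of $\Delta_{\gamma-1}$. On the other hand, an independent set of size $\gamma$ together with $\gamma-2$ further vertices is a face. Thus $\dim K[\Delta_{\gamma-1}]=2\gamma-2$. By Lemma \ref{criterion}, the depth is at least $2\gamma-2$ if and only if (Z) holds.
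\end{proof}

The two conditions determine the graphs $G-N[F]$ almost completely.

\begin{lemma}\label{links}
Assume {\rm (M)} and {\rm (Z)}. Let $F$ be an independent set with $j$ elements such that $G'=G-N[F]$ has no isolated vertices. Suppose that $j\ge1$ or $n=2\gamma$. Then $G'$ is a (possibly empty) whiskered forest with $2(\gamma-j)$ vertices.
\end{lemma}

\begin{proof}
We first show that $|V(G')|\le2(\gamma-j)$. This is clear if $j=0$. Let $j\ge1$, and suppose that the inequality fails. Form a $2\gamma$-set from $F$, from $2(\gamma-j)+1$ vertices of $G'$, and from $j-1$ further vertices. In this set $F$ has at most $j-1$ neighbors, which contradicts (M).

The union of $F$ and a dominating set of $G'$ dominates $G$. Together with \eqref{ore} this gives
$$\gamma-j\le\gamma(G')\le|V(G')|/2\le\gamma-j.$$
So equality holds throughout. By Theorem \ref{half}, each component of $G'$ is a $4$-cycle or a whisker graph. In particular, each component has a perfect matching.

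Suppose that $G'$ contains a cycle. Then $\gamma-j\ge2$. The complex $\Delta_{\gamma-j-1}(G')^*$ is the graph whose edges are the pairs $\{a,b\}$ such that $V(G')\setminus\{a,b\}$ is matchable. It contains the four edges of each component which is a $4$-cycle. If a component is the whisker graph of $T$, then it contains the pair of leaves attached to $u$ and $v$ for each edge $\{u,v\}$ of $T$. In either case the cycle of $G'$ gives a cycle in this graph, so
$$Z_{\gamma-j-1}(G')\ne0 .$$
For $j=0$ this contradicts (Z).

For $j\ge1$, let $H$ be the graph on $N[F]$ formed by the edges that meet $F$. It has no isolated vertices, and $\nu(H)\le j$. Extending $F$ to a $2\gamma$-set and using (M), we see that $F$ can be matched into $N(F)$. Hence $\nu(H)=j$, and $Z_j(H)\ne0$ by Lemma \ref{last}. Now Lemma \ref{tools}(1), applied to $H$ and $G'$, contradicts (Z). Therefore $G'$ has no cycle.
\end{proof}

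\begin{cor}\label{local}
Assume {\rm (M)} and {\rm (Z)}, and put $m=n-2\gamma$. For $v\in V$, let $i(v)$ be the number of isolated vertices of $G-N[v]$. Then:
\begin{enumerate}
\item $\deg v=m+1+i(v)$ for every $v\in V$.
\item The vertex set of each cycle of $G$ is dominating.
\item If $\gamma\ge3$, then $G$ has no triangle.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemma \ref{links} to the set consisting of $v$ and the isolated vertices of $G-N[v]$. It shows that $G-N[v]$ is a forest with $2\gamma-2-i(v)$ vertices. This gives (1). A cycle which does not dominate $v$ would lie in $G-N[v]$, so (2) follows.

Let $T$ be the vertex set of a triangle. By (2) it is dominating, so $\gamma\le3$. Suppose that $\gamma=3$. The set $T\cup\{w\}$ is matchable for every $w\notin T$. Hence $\Delta_2^*$ contains the boundary of the simplex on $V\setminus T$, which contradicts (Z).
\end{proof}

Next we treat the case $n>2\gamma$. We begin with large domination numbers.

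\begin{prop}\label{gamma4}
If {\rm (M)} and {\rm (Z)} hold and $\gamma\ge4$, then $n=2\gamma$.
\end{prop}

\begin{proof}
Suppose that $m=n-2\gamma\ge1$, and let $v$ be a vertex of minimum degree. By Corollary \ref{local}(1), all degrees are at least $m+1\ge2$.

We claim that $i(v)=0$. If $u$ is isolated in $G-N[v]$, then $N(u)\subset N(v)$, and so $N(u)=N(v)$. Take distinct $y,y'\in N(v)$. The $4$-cycle $v,y,u,y'$ is dominating by Corollary \ref{local}(2). Then $\{v,y,y'\}$ is dominating as well, contrary to $\gamma\ge4$.

Thus $|N(v)|=m+1$. By Lemma \ref{links}, $G-N[v]$ is the whisker graph of a forest $T$ with vertices $s_1,\ldots,s_{\gamma-1}$. Let $\ell_i$ be the leaf attached to $s_i$. Each vertex of degree one in $G-N[v]$ has at least $m$ neighbors in $N(v)$. Consequently $N(v)$ dominates $v$, all the $\ell_i$, and all isolated vertices of $T$.

Suppose that $m=1$. By \eqref{ore}, the non-isolated vertices of $T$ are dominated by at most $(\gamma-1)/2$ vertices. Hence $\gamma\le2+(\gamma-1)/2$, that is, $\gamma\le3$. This is a contradiction.

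Suppose that $m\ge2$. Fix $j$ and choose $i\ne j$. For distinct $y,y'\in N(v)\cap N(\ell_i)$, the $4$-cycle $v,y,\ell_i,y'$ dominates $s_j$. Since $s_j$ is adjacent to neither $v$ nor $\ell_i$, it is adjacent to $y$ or to $y'$. On the other hand, $s_j$ and $\ell_j$ have no common neighbor by Corollary \ref{local}(3), and $\ell_j$ misses at most one vertex of $N(v)$. So $s_j$ has at most one neighbor in $N(v)$. If $m\ge3$, we can choose $y$ and $y'$ different from this neighbor, which is impossible. Hence $m=2$, and every $s_j$ has a neighbor in $N(v)$. Then $N(v)$ is a dominating set of size $3$, again a contradiction.
\end{proof}

For $\gamma=3$ we count the facets of the dual complex.

\begin{prop}\label{gamma3}
If {\rm (M)} and {\rm (Z)} hold, $\gamma=3$ and $n\ge7$, then $G$ is the $7$-cycle.
\end{prop}

\begin{proof}
The graph $G$ has no triangle and $\alpha(G)=3$, so all degrees are at most $3$. By Corollary \ref{local}(1), all degrees are at least $n-5$. Hence $n\in\{7,8\}$.

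We claim that two vertices $u,v$ have at most two common neighbors. Suppose that $y_1,y_2,y_3$ are common neighbors. None of the other $n-5$ vertices is adjacent to $u$ or $v$. Each of them is dominated by all three $4$-cycles through $u$ and $v$, so it is adjacent to at least two of the $y_i$. But each $y_i$ has at most one neighbor besides $u$ and $v$. This gives $2(n-5)\le3$, which is false.

Let $e$ be the number of edges, $q$ the number of $4$-cycles, and $p=\sum_{v}\binom{\deg v}{2}$ the number of paths with two edges. By the claim, each such path lies in at most one $4$-cycle, so $q\le p/4$. There are $\binom e2-p$ matchings of size two. As $G$ has no triangle, a matchable $4$-set has two perfect matchings if it induces a $4$-cycle, and one otherwise. So the number of matchable $4$-sets is
$$f=\binom e2-p-q .$$
By (Z) and Lemma \ref{tools}(2), we must have $f\le\binom{n-1}{4}$.

If $n=8$, then $G$ is $3$-regular, and $f\ge66-24-6=36>\binom74$. So $n=7$ and $f\le15$. Let $s$ be the number of vertices of degree $3$. Then $s$ is even, $e=7+s/2$ and $p=7+2s$.
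\begin{itemize}
\item If $s=6$, then $f\ge45-19-4=22$.
\item If $s=4$, then $f\ge36-15-3=18$.
\item If $s=2$, then $q=0$, because a dominating $4$-cycle contains at least three vertices of degree $3$. Hence $f=28-11=17$.
\end{itemize}
Therefore $s=0$. The only $2$-regular graph on seven vertices without a triangle is the $7$-cycle.
\end{proof}

The $7$-cycle does occur. The depth of the second matching power of a cycle is computed in \cite{DRS}; here is a direct verification.

\begin{exam}[{\bf The $7$-cycle}]\label{C7}
Let $G=C_7$ on the vertex set $\mathbb Z/7\mathbb Z$. Then $\gamma=\nu(G)=3$, and (M) holds. The facets of $\Delta_2^*$ are the triples
$$\{i,i+1,i+2\}\quad\mbox{and}\quad\{i,i+1,i+4\}\qquad(i\in\mathbb Z/7\mathbb Z).$$
The pair $\{i,i+2\}$ lies in only one facet, so a complex as in Lemma \ref{tools}(3) has no facet of the first type. The pair $\{i,i+1\}$ lies in only one facet of the second type, so no such complex exists. Hence (Z) holds, and $I(G)^{[2]}$ and $I(G)^{[3]}$ are Cohen--Macaulay.

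The ideal $I(G)$ is not Cohen--Macaulay. Indeed, the $2$-dimensional complex $\Delta_1$ has reduced Euler characteristic $-1+7-14+7<0$, so $\widetilde H_1(\Delta_1)\ne0$.
\end{exam}

Combining these results, we obtain the main theorem of this section.

\begin{thm}\label{two powers}
Suppose that $\gamma=\gamma(G)\ge3$. Then $I(G)^{[\gamma-1]}$ and $I(G)^{[\gamma]}$ are both Cohen--Macaulay if and only if $G$ is a whiskered forest or $G=C_7$.
\end{thm}

\begin{proof}
The ``if'' part is Theorem \ref{forest} together with Example \ref{C7}. Conversely, assume that both ideals are Cohen--Macaulay. Then (M) and (Z) hold by Lemma \ref{reduction}. If $n=2\gamma$, then $G$ is a whiskered forest by Lemma \ref{links} with $F=\emptyset$. If $n>2\gamma$, then $G=C_7$ by Propositions \ref{gamma4} and \ref{gamma3}.
\end{proof}

\section{The classification of graphs with Cohen--Macaulay matching powers}

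In this section we deduce the classification. We write $\overline G$ for the complement of $G$.

\begin{thm}\label{tails}
Let $1\le k_0\le\nu(G)$. Then $I(G)^{[k]}$ is Cohen--Macaulay for all $k_0\le k\le\nu(G)$ if and only if one of the following holds.
\begin{enumerate}
\item Every $2k_0$-subset of $V$ is matchable.
\item $G$ is a whiskered forest.
\item $k_0=1$, and $\overline G$ is a path or a cycle on at least four vertices.
\item $k_0=2$ and $G=C_7$.
\end{enumerate}
\end{thm}

\begin{proof}
We first check that each condition is sufficient. Assume (1). Every set with more than $2k_0$ vertices contains an edge. Removing such an edge and using induction, we see that all $2k$-sets are matchable for every $k\ge k_0$. Then $\Delta_k$ is a skeleton of a simplex, which is Cohen--Macaulay.

Assume (3). The complex $\Delta_1$ is the connected graph $\overline G$, so it is Cohen--Macaulay. The subgraph of $\overline G$ induced on any four vertices is contained in a $4$-cycle on those vertices, and the two diagonals of this cycle are edges of $G$. So every $4$-set is matchable, and the previous paragraph applies to all $k\ge2$. Conditions (2) and (4) are covered by Theorem \ref{forest} and Example \ref{C7}.

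Conversely, suppose that $I(G)^{[k]}$ is Cohen--Macaulay for all $k_0\le k\le\nu(G)$, and put $\gamma=\gamma(G)$. If $k_0\ge\gamma$, then (1) holds by Corollary \ref{veronese}. So let $k_0<\gamma$. Since $\gamma\le\nu(G)$, both $I(G)^{[\gamma-1]}$ and $I(G)^{[\gamma]}$ are Cohen--Macaulay.

If $\gamma\ge3$, then Theorem \ref{two powers} gives (2) or $G=C_7$. In the latter case $k_0=2$ by Example \ref{C7}.

If $\gamma=2$, then $k_0=1$ and $n\ge4$. By Lemma \ref{reduction}, every $4$-set is matchable and $\alpha(G)=2$. The first property shows that no vertex has three neighbors in $\overline G$. The second shows that $\Delta_1$ is the one-dimensional complex $\overline G$, which is connected because it is Cohen--Macaulay. Hence $\overline G$ is a path or a cycle.
\end{proof}

For $k_0=1$, condition (1) says that $G$ is complete. This gives the answer to the problem of Ficarra and Moradi.

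\begin{cor}\label{all powers}
The ideal $I(G)^{[k]}$ is Cohen--Macaulay for all $1\le k\le\nu(G)$ if and only if $G$ is a complete graph, the complement of a path or a cycle on at least four vertices, or a Cohen--Macaulay forest. In particular, this property does not depend on the field $K$.
\end{cor}

Neither of the two powers in Theorem \ref{two powers} can be omitted.

\begin{exam}
Let $G$ be the whisker graph of a triangle. Then $\gamma(G)=3$, and $I(G)^{[3]}$ is principal, hence Cohen--Macaulay. By Theorem \ref{two powers}, $I(G)^{[2]}$ is not Cohen--Macaulay.
\end{exam}

\begin{exam}
Let $G$ be the disjoint union of an edge $\{a,b\}$ and a $5$-cycle on $\mathbb Z/5\mathbb Z$. Then $\gamma(G)=3$. The $6$-set $V\setminus\{a\}$ is not matchable, so $I(G)^{[3]}$ is not Cohen--Macaulay.

The facets of $\Delta_2^*$ are the triples $\{a,b,i\}$ and $\{i,i+1,i+2\}$. Each of the pairs $\{a,i\}$ and $\{i,i+2\}$ lies in only one facet. Hence $Z_2(G)=0$ by Lemma \ref{tools}(3), and $\depth K[\Delta_2]\ge4$. Every $5$-set contains two disjoint edges, so $\dim K[\Delta_2]\le4$. Thus $I(G)^{[2]}$ is Cohen--Macaulay.
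\end{exam}

\section{The normalized depth of the second matching power}

Theorem \ref{domination} shows that $g_G$ vanishes from $\gamma(G)$ on. In this last section we consider the other end of the function. As in \cite[Section 6]{KMT}, the proof works in links and uses a vertex that cones off a cycle.

\begin{thm}\label{first step}
If $\nu(G)\ge2$, then $\depth S/I(G)^{[2]}\le\depth S/I(G)+2$. Equivalently, $g_G(2)\le g_G(1)$.
\end{thm}

\begin{proof}
Put $d=\depth K[\Delta_1]$, and suppose that $\depth K[\Delta_2]\ge d+3$. By \eqref{hochster}, there is an independent set $F$ such that
$$\widetilde H_i(Y)\ne0,\qquad\mbox{where } Y=\link_{\Delta_1}F \mbox{ and } i=d-|F|-1 .$$
We choose $F$ maximal with this property.

\medskip
\noindent\textit{Case 1: $Y=\{\emptyset\}$.} Then $F$ is a dominating set with $d$ elements. If $d=1$, then $\depth K[\Delta_2]=3$ by Theorem \ref{domination}, a contradiction. Let $d\ge2$.

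If some $v\notin F$ has two neighbors in $F$, then $F\cup\{v\}$ is a facet of $\Delta_2$ with $d+1$ elements. Otherwise the nonempty sets $N(f)$, $f\in F$, partition $V\setminus F$. Every element of $V\setminus F$ is then a vertex of $\link_{\Delta_2}F$, and no edge of this link joins two different parts. So the link is disconnected. In both situations \eqref{hochster} gives $\depth K[\Delta_2]\le d+1$, a contradiction.

\medskip
\noindent\textit{Case 2: $Y$ has a vertex $r$.} Put
$$Y'=\{W\in Y: r\notin W\},\qquad P=\link_{\Delta_2}(F\cup\{r\}).$$
Then $Y'\subset P$. Our assumption on the depth and \eqref{hochster} give
\begin{equation}\label{vanish2}
\widetilde H_i(P)=0,\qquad \widetilde H_i(\link_P\{y\})=0 \quad\mbox{for all } y\in N(r).
\end{equation}
The maximality of $F$ gives
\begin{equation}\label{vanish1}
\widetilde H_{i-1}(\link_Y\{y\})=0\quad\mbox{for every vertex $y$ of $Y$}.
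\end{equation}
By the first part of \eqref{vanish2} and by \eqref{vanish1} for $y=r$, both maps in
\begin{equation}\label{onto}
H_{i+1}(P,Y')\longrightarrow\widetilde H_i(Y')\longrightarrow\widetilde H_i(Y)
\end{equation}
are surjective. We show that their composite is zero.

The relative chain complex $C$ of $(P,Y')$ has as its basis the faces $W\in P\setminus Y'$. Let $W$ be such a face and let $y\in W\cap N(r)$. Then $F\cup(W\setminus\{y\})$ is independent, since an edge in it would form a matching with $\{r,y\}$. Hence $W\setminus\{y\}\in Y'$. It follows that the differential of $C$ preserves $W\cap N(r)$, and so
$$C=\bigoplus_{B\subset N(r)}C^B,$$
where the subcomplex $C^B$ is spanned by the faces $W$ with $W\cap N(r)=B$.

Fix $y\in N(r)$. The direct summand $\bigoplus_{B\ni y}C^B$ is the relative chain complex of the pair $(\link_P\{y\},\link_{Y'}\{y\})$, shifted up by one degree. If $y$ is a vertex of $Y$, then $\link_{Y'}\{y\}=\link_Y\{y\}$, because $y$ is adjacent to $r$ in $G$. Otherwise $\link_{Y'}\{y\}$ is void. By \eqref{vanish2}, \eqref{vanish1} and the exact sequence of the pair, this summand has no homology in degree $i+1$. Therefore
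$$H_{i+1}(P,Y')=H_{i+1}(C^{\emptyset}).$$

The boundary of a relative cycle in $C^\emptyset$ is supported on faces of $Y'$ disjoint from $N(r)$. These faces lie in $\link_Y\{r\}$, so the boundary is coned off by $r$ in $Y$. Thus the composite in \eqref{onto} is zero. This contradicts $\widetilde H_i(Y)\ne0$.
\end{proof}

\begin{cor}
Let $1\le k<\nu(G)$. If $k=1$ or $k\ge\gamma(G)-1$, then $g_G(k+1)\le g_G(k)$. In particular, $g_G$ is non-increasing whenever $\gamma(G)\le3$.
\end{cor}

\begin{proof}
Combine Theorem \ref{first step}, Theorem \ref{domination} and Lemma \ref{criterion}.
\end{proof}

The inequality need not be strict even when $g_G(k)>0$. The $7$-cycle has $g_G(1)=g_G(2)=1$ and $g_G(3)=0$. Our arguments leave the following part of the conjecture of \cite{EHHS2} open.

\begin{quest}
Does $g_G(k+1)\le g_G(k)$ hold for $2\le k\le\gamma(G)-2$?
\end{quest}

\begin{thebibliography}{99}

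\bibitem{BH} W. Bruns and J. Herzog, \textit{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem{CFL} M. Crupi, A. Ficarra and E. Lax, \textit{Matchings, squarefree powers and Betti splittings}, preprint (2023).

\bibitem{DRS} K. K. Das, A. Roy and K. Saha, \textit{Square-free powers of Cohen--Macaulay forests, cycles, and whiskered cycles}, preprint (2024).

\bibitem{ER} J. A. Eagon and V. Reiner, \textit{Resolutions of Stanley--Reisner rings and Alexander duality}, J. Pure Appl. Algebra \textbf{130} (1998), 265--275.

\bibitem{EdF} J. Edmonds and D. R. Fulkerson, \textit{Transversals and matroid partition}, J. Res. Nat. Bur. Standards Sect. B \textbf{69B} (1965), 147--153.

\bibitem{EF} N. Erey and A. Ficarra, \textit{Matching powers of monomial ideals and edge ideals of weighted oriented graphs}, preprint (2023).

\bibitem{EHHS1} N. Erey, J. Herzog, T. Hibi and S. Saeedi Madani, \textit{Matchings and squarefree powers of edge ideals}, J. Combin. Theory Ser. A \textbf{188} (2022), 105585.

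\bibitem{EHHS2} N. Erey, J. Herzog, T. Hibi and S. Saeedi Madani, \textit{The normalized depth function of squarefree powers}, Collect. Math. \textbf{75} (2024), 409--423.

\bibitem{FM} A. Ficarra and S. Moradi, \textit{Monomial ideals whose all matching powers are Cohen--Macaulay}, preprint (2024).

\bibitem{FJKR} J. F. Fink, M. S. Jacobson, L. F. Kinch and J. Roberts, \textit{On graphs having domination number half their order}, Period. Math. Hungar. \textbf{16} (1985), 287--293.

\bibitem{GS} R. Ghosh and S. Selvaraja, \textit{Cohen--Macaulay squarefree powers of edge ideals of very well-covered graphs}, arXiv:2603.02824.

\bibitem{KMT} T. Kataoka, Y. Muta and N. Terai, \textit{The v-numbers of Stanley--Reisner ideals from the viewpoint of Alexander dual complexes}, arXiv preprint (April 2025).

\bibitem{PX} C. Payan and N. H. Xuong, \textit{Domination-balanced graphs}, J. Graph Theory \textbf{6} (1982), 23--32.

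\bibitem{SF} S. A. Seyed Fakhari, \textit{An increasing normalized depth function}, J. Commut. Algebra \textbf{16} (2024).

\bibitem{V} R. H. Villarreal, \textit{Cohen--Macaulay graphs}, Manuscripta Math. \textbf{66} (1990), 277--293.

\bibitem{WS} B. A. Wani and U. R. Shah, \textit{Squarefree powers of edge ideals under graph joins and cones}, arXiv:2607.04964.

\end{thebibliography}

\end{document}
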